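\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathsf L}
\newcommand{\ee}{\mathsf e}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title[Fractional Fick's law for dephased quantum chains]{Fractional Fick's law for interacting quantum chains with long-range hopping and dephasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a chain of $N$ sites carrying fermions or spins $1/2$, with hopping amplitudes $|x-y|^{-\alpha}$, $\alpha>1$, and an arbitrary summable density-density interaction. Each site is dephased at a fixed rate $\gamma>0$, and the two end sites are in contact with reservoirs. We prove that the stationary current is of order $N^{2-2\alpha}$ for $\alpha<3/2$, of order $(\log N)/N$ for $\alpha=3/2$ and of order $1/N$ for $\alpha>3/2$. For $\alpha<3/2$ we derive a fractional Fick's law, whose kernel depends on the density and is given by a Green--Kubo formula. As a consequence we obtain the exact conductance in linear response. For free fermions and for the isotropic Heisenberg chain we also obtain the limits of the current and of the density profile far from equilibrium.
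\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A basic problem of non-equilibrium statistical mechanics is to derive macroscopic transport laws from the dynamics of interacting quantum particles. A standard setting for it is a chain placed between two reservoirs and exposed to dephasing, a noise which destroys coherences but does not move any particle, see the review \cite{LPS}. The problem is hard because all the transport is produced by the Hamiltonian and, in the presence of interactions, the equations for the correlation functions do not close. Two classical ways around this difficulty are to remove the interaction, as in \cite{Zn}, or to send the dephasing rate to infinity, in which case an exclusion process emerges, see \cite{BBJ}.

When the hopping amplitude decays like $|x-y|^{-\alpha}$, transport is expected to be anomalous. In \cite{SLK} it was argued, on the basis of Fermi's golden rule, that a long-range XY chain behaves like an exclusion process with jump rates proportional to $|x-y|^{-2\alpha}$, so that it is superdiffusive for $\alpha<3/2$. Such L\'evy flights were then observed with trapped ions in \cite{Jo}. These two works concern isolated chains. With dephasing, the spreading of a single particle was analyzed in \cite{Ca}. The stationary state of free fermions between two reservoirs was studied in \cite{SAB,DGKA}, where numerical computations and formal arguments indicate a superdiffusive current for $1<\alpha<3/2$ and a diffusive one for $\alpha>3/2$. For the classical exclusion process with long jumps, a fractional Fick's law was proved in \cite{BJ}, and the regional fractional Laplacian was derived in \cite{BGJ}. For the quantum chain at a fixed dephasing rate we know of no proof of the anomalous scaling of the current, even in the free case.

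In this article we prove this scaling for every dephasing rate and every summable interaction. Our first result holds on an arbitrary finite network with hopping amplitudes $J_{xy}$. It says that the conductance of the quantum system is comparable to that of the resistor network with conductances $J_{xy}^2$. For the chain, this gives the order of the current for all $\alpha>1$.

Our main result identifies the macroscopic law for $1<\alpha<3/2$. The flux from a point $u$ to a point $v$ is
\[
K\big(\rho(u),\rho(v)\big)\,\frac{\rho(u)-\rho(v)}{|u-v|^{2\alpha}}\,,
\]
where $\rho$ is the density profile and $K$ is the time integral of a product of two equilibrium correlation functions, one for each end of the jump. The strong dephasing approximation predicts $K=2/\gamma$. We show that this value is exact, for every $\gamma$, for free fermions and for the isotropic Heisenberg chain. For all the other chains considered here, the XY chain among them, $K$ depends on the density and the law is nonlinear.

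The proofs start from the entropy production inequality of \cite{Sp}. We use it to bound, in terms of the current, a sum of Wigner--Yanase informations \cite{WY} which counts the sites where the square root of the stationary state is not diagonal. Coherent observables are then estimated like quadratic expressions in creation and annihilation operators. The resulting upper bound on the current is in the spirit of the uncertainty relation of \cite{BS}. The same estimate controls all the terms which prevent the equations for the correlation functions from closing. Hence these functions are equicontinuous and local equilibrium holds. To identify $K$ we add local correctors to the current, as in Varadhan's non-gradient method \cite[Chapter 7]{KL}, and we construct them with Nelson's analytic vectors \cite{Ne}. We also mention two rigorous works which rely on resolvents: \cite{FS} proves diffusion for one quantum particle subject to noise, and \cite{RS} compares, in equilibrium, an asymmetric exclusion process with added coherent hopping to its classical counterpart.

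Some questions remain open. When $K$ is not constant we do not prove uniqueness for the limiting problem. In that case, far from equilibrium, we characterize the limit points and bound the current from both sides, but we do not show that the whole sequence converges. We do not compute the constant for $\alpha\geq 3/2$, and we do not treat the non-summable regime $\alpha\leq 1$.

The article is organized as follows. In Section \ref{s2} we define the model and state Theorems \ref{network}, \ref{fick} and \ref{current}. In Section \ref{s3} we study the semigroup which defines $K$. The three theorems are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}, respectively. Section \ref{s7} deals with compactness and local equilibrium, and Section \ref{s8} with the estimates on the stationary state which are used throughout.

\section{Statement of results}\label{s2}

\subsection{The model}
Let $V$ be a finite set. Consider the Hilbert space with orthonormal basis $|\eta\rangle$, $\eta\in\{0,1\}^V$, and annihilation operators $a_x$, $x\in V$, with $a_x^2=0$ and $a_xa_x^*+a_x^*a_x=1$. Operators at different sites either anticommute (\emph{fermions}) or commute (\emph{spins}), and we treat the two cases together. The occupation numbers $n_x=a_x^*a_x$ satisfy $n_x|\eta\rangle=\eta(x)|\eta\rangle$. Functions of $\eta$ are identified with diagonal operators. The Hamiltonian is
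\[
H\;=\;\sum_{\{x,y\}}\Big[J_{xy}\big(a_x^*a_y+a_y^*a_x\big)+U_{xy}\big(n_x-\tfrac12\big)\big(n_y-\tfrac12\big)\Big]\,.
\]
The sum runs over pairs of distinct sites, which we call bonds. The coefficients are real and symmetric, and the bonds with $J_{xy}\neq0$ form a connected graph on $V$.

Fix $\gamma,\Gamma>0$, two distinct sites $x_0,x_1$ and densities $0<\rho_1<\rho_0<1$, and let $\Delta=\rho_0-\rho_1$. Writing $\mc D[c]A=c^*Ac-\frac12(c^*cA+Ac^*c)$, the generator acts on observables as
\begin{equation}\label{gen}
\mc LA\;=\;i[H,A]+\gamma\sum_{x\in V}\mc D[n_x]A+\mc L_0A+\mc L_1A\,,
\end{equation}
where $\mc L_b=\Gamma\rho_b\,\mc D[a_{x_b}^*]+\Gamma(1-\rho_b)\,\mc D[a_{x_b}]$ for $b=0,1$. There is a unique stationary density matrix $\sigma$, see Lemma \ref{faithful}, and we write $\av A=\Tr(\sigma A)$. Note that $\mc L_bn_{x_b}=\Gamma(\rho_b-n_{x_b})$ and that the first two terms of \eqref{gen} conserve the number of particles. The stationary current is therefore
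\begin{equation}\label{defI}
I\;=\;\Gamma\big(\rho_0-\av{n_{x_0}}\big)\;=\;\Gamma\big(\av{n_{x_1}}-\rho_1\big)\,.
\end{equation}

By \emph{the chain} we mean the case $V=\{1,\dots,N\}$, $x_0=1$, $x_1=N$ and
\[
J_{xy}=J(x-y)=|x-y|^{-\alpha}\,,\qquad U_{xy}=U(x-y)\,,
\]
where $\alpha>1$ and $U$ is even and summable. Its current is denoted by $I_N$. On $\bb Z\setminus\{0\}$ we set $W=U$ for fermions and $W=U-2J$ for spins. Thus $W\equiv0$ exactly for free fermions and for the isotropic Heisenberg chain. Spins with $U\equiv0$ form the XY chain.

\subsection{The order of the current}
Let $R$ be the effective resistance between $x_0$ and $x_1$ for the conductances $J_{xy}^2$, that is,
\[
\frac1R=\min\big\{\mc E_V(f):f(x_0)=1,\,f(x_1)=0\big\}\,,\quad
\mc E_V(f)=\sum_{\{x,y\}\subset V}J_{xy}^2\big(f(x)-f(y)\big)^2.
\]

\begin{theorem}[Comparison with a resistor network]\label{network}
Suppose that $\sum_y(|J_{xy}|+|U_{xy}|)\leq M$ for all $x$ and that $\rho_0,\rho_1\in[\rho_*,1-\rho_*]$, with $\rho_*>0$. There are constants $c,C>0$, depending only on $M,\gamma,\Gamma,\rho_*$, such that
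\[
c\,\Delta/R\;\leq\;I\;\leq\;C\,\Delta/R\,.
\]
\end{theorem}

For $r\geq1$ let
\[
\theta(r)\;=\;\begin{cases}
r^{2\alpha-2}\,,&\text{if }1<\alpha<3/2\,,\\
r/\log(1+r)\,,&\text{if }\alpha=3/2\,,\\
r\,,&\text{if }\alpha>3/2\,.
\end{cases}
\]

\begin{corollary}[Order of the current]\label{order}
For the chain there are $c,C>0$ such that $c\,\Delta\leq\theta(N)\,I_N\leq C\,\Delta$ for all $N\geq2$.
\end{corollary}

\subsection{The transport kernel}
Here we work on $\bb Z$, and $\tau_z$ denotes the translation by $z$. A \emph{monomial} $m$ is a finite product of factors $n_x$, $a_x$ or $a_x^*$ at distinct sites, written in increasing order of the sites. These sites form its \emph{support}, and their number is its \emph{degree}. Its \emph{charge} is the number of factors $a^*$ minus the number of factors $a$, and $S(m)$ is the set of sites which carry $a$ or $a^*$. Finite linear combinations of monomials are called \emph{local}. For $\rho\in[0,1]$, the product state $\omega_\rho$ is given by $\omega_\rho(m)=\rho^{\deg m}$ if $S(m)=\varnothing$, and by $\omega_\rho(m)=0$ otherwise.

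\begin{definition}
Let $\mc P^\pm$ be the space of sums $P=\sum_mp_m\,m$ of monomials of charge $\pm1$ and of bounded degree, such that $\|P\|_1=\sum_m|p_m|<\infty$. Let $\mathfrak h^\pm_\rho$ be the Hilbert space obtained from $\mc P^\pm$ and the semi-inner product
\[
(P,P')_\rho\;=\;\sum_{z\in\bb Z}\omega_\rho\big(P^*\,(\tau_zP')+(\tau_zP')\,P^*\big)\,.
\]
\end{definition}

Let $L=i[H,\cdot\,]+\gamma\sum_{x}\mc D[n_x]$ be the generator of the infinite chain, which has no reservoirs. We show in Section \ref{s3} that its closure in $\mathfrak h_\rho^\pm$ generates a semigroup $T_t$ with $\|T_t\|\leq e^{-\gamma t/2}$.

\begin{definition}
For $\rho,\rho'\in[0,1]$ let $g_\rho(t)=(a_0^*,T_ta_0^*)_\rho$ and
\begin{equation}\label{GK}
\kappa(\rho,\rho')=\int_0^\infty g_\rho(t)\,\overline{g_{\rho'}(t)}\,dt\,,\qquad K(\rho,\rho')=2\re\kappa(\rho,\rho')\,.
\end{equation}
\end{definition}

By Corollary \ref{kernel} below, $K$ is continuous, symmetric and strictly positive. It equals $2/\gamma$ if $W\equiv0$, and it is not constant otherwise.

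\subsection{Fractional Fick's law}
In this subsection we consider the chain with $1<\alpha<3/2$. Let
\[
\mc O=\{(u,v)\in(0,1)^2:u\neq v\}\,,\qquad d\nu=|u-v|^{-2\alpha}\,du\,dv\,,
\]
and write $\nabla f(u,v)=f(u)-f(v)$. Given a profile $\rho:[0,1]\to[0,1]$, define
\[
\mc E(f)=\frac12\int_{\mc O}(\nabla f)^2\,d\nu\,,\qquad
\mc E_\rho(f,g)=\frac12\int_{\mc O}K\big(\rho(u),\rho(v)\big)\,\nabla f\,\nabla g\,d\nu\,.
\]
The space $\mc H=\{f\in L^2(0,1):\mc E(f)<\infty\}$ is the Sobolev space of order $\alpha-\frac12\in(\frac12,1)$. We use the following standard facts, see \cite[Chapter 1]{Gr}: $\mc H$ embeds compactly in $C[0,1]$, smooth functions are dense in $\mc H$, and $C_c^\infty(0,1)$ is dense in $\mc H_0=\{f\in\mc H:f(0)=f(1)=0\}$. Hence
\[
C_\alpha\;=\;\min\{\mc E(f):f\in\mc H,\ f(0)=1,\ f(1)=0\}
\]
is positive and has a unique minimizer $h_\alpha$. We set $\bar\rho=\rho_1+\Delta\cdot h_\alpha$.

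Let $\pi^N=N^{-1}\sum_x\eta(x)\delta_{x/N}$, where $\eta$ is the outcome of measuring all the occupation numbers in the state $\sigma$. A \emph{cylinder function} is a function
\begin{equation}\label{cyl}
F(\pi)\;=\;\Phi\Big(\int f_1\,d\pi,\dots,\int f_k\,d\pi\Big)\,,
\end{equation}
with $\Phi$ smooth and $f_j\in C_c^\infty(0,1)$, all of them real. We denote by $\partial_jF$ the same expression with $\partial_j\Phi$ in place of $\Phi$, and we write $F(\rho)$ for $F(\rho(u)du)$.

\begin{theorem}[Fractional Fick's law]\label{fick}
Every subsequence of $\bb N$ has a further subsequence along which $N^{2\alpha-2}I_N$ converges to a number $\mathfrak j$ and $\pi^N$ converges in law to $\rho(u)du$. The random profile $\rho$ belongs to $\mc H$, with $\bb E[\mc E(\rho)]<\infty$, $\rho(0)=\rho_0$ and $\rho(1)=\rho_1$. It satisfies
\begin{equation}\label{weak1}
\bb E\big[\mc E_\rho(\rho,f)\big]\;=\;\mathfrak j\,\big(f(0)-f(1)\big)
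\end{equation}
for all $f\in\mc H$. Moreover, for every $F$ of the form \eqref{cyl} with $f_1,\dots,f_k\in\mc H_0$,
\begin{equation}\label{weak2}
\bb E\Big[\sum_{j=1}^k\partial_jF(\rho)\,\mc E_\rho(\rho,f_j)\Big]\;=\;0\,.
\end{equation}
\end{theorem}

Identity \eqref{weak1} is the weak form of the statement that the mean flux across every point equals $\mathfrak j$. Identity \eqref{weak2} says that the law of $\rho$ solves the stationary Liouville equation, as in the theory of statistical solutions \cite{FMRT}, of
\[
\partial_t\rho(u)\;=\;\mathrm{p.v.}\!\int_0^1K\big(\rho(u),\rho(v)\big)\,\frac{\rho(v)-\rho(u)}{|u-v|^{2\alpha}}\,dv\,.
\]

\begin{theorem}[Asymptotics of the current]\label{current}
Let $K_{\min}$ and $K_{\max}$ be the minimum and the maximum of $K$ on $[\rho_1,\rho_0]^2$. Then
\[
C_\alpha K_{\min}\;\leq\;\liminf_{N\to\infty}\frac{N^{2\alpha-2}I_N}{\Delta}\;\leq\;\limsup_{N\to\infty}\frac{N^{2\alpha-2}I_N}{\Delta}\;\leq\;C_\alpha K_{\max}\,.
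\]
In particular, as $\rho_0$ and $\rho_1$ tend to a common value $\rho$, both limits tend to $C_\alpha K(\rho,\rho)$. If $W\equiv0$, then
\[
\lim_{N\to\infty}N^{2\alpha-2}I_N\;=\;\frac{2\,C_\alpha}{\gamma}\,(\rho_0-\rho_1)\,,
\]
and $\pi^N$ converges in probability to $\bar\rho(u)du$.
\end{theorem}

Note that none of these constants depends on $\Gamma$. If $W\not\equiv0$ and $0<\rho<1$, then by Corollary \ref{kernel} the linear response coefficient $C_\alpha K(\rho,\rho)$ is strictly smaller than the strong dephasing prediction $2C_\alpha/\gamma$.

\section{Semigroup results}\label{s3}

In this section we construct $T_t$ and the correctors. Let $L^\sharp$ be the operator $L$ with $H$ replaced by $-H$.

\begin{lemma}\label{basic}
Let $P,P'$ belong both to $\mc P^+$ or both to $\mc P^-$.
\begin{itemize}
\item[(a)] The form $(\cdot,\cdot)_\rho$ is non-negative and continuous in $\rho$. Moreover, $\|P\|_\rho\leq\sqrt2\,\|P\|_1$ and $\|\tau_zP-P\|_\rho=0$.
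\item[(b)] If $A$ and $A'$ are local, of charges $+1$ and $-1$ respectively, then $\omega_\rho(AA')=\rho\,\omega_\rho(AA'+A'A)$.
\item[(c)] There is $C_0$ such that, if $P$ has degree at most $d$, then $LP$ has degree at most $d+1$ and $\|LP\|_1\leq C_0\,d\,\|P\|_1$. The same holds for $L^\sharp$.
\item[(d)] $(P,LP')_\rho=(L^\sharp P,P')_\rho$ and $\re(P,LP)_\rho\leq-\frac\gamma2\|P\|_\rho^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For two monomials, the term of index $z$ in $(m,m')_\rho$ vanishes unless $S(m)=S(m')+z$. These sets are finite and non-empty, so this happens for at most one $z$. Thus $(m,m')_\rho$ is a polynomial in $\rho$ bounded by $2$. If $P$ is local and $P_n=\sum_{z=1}^n\tau_zP$, then $(P,P)_\rho$ is the limit of $n^{-1}\omega_\rho(P_n^*P_n+P_nP_n^*)\geq0$. Since the form does not change when one of its arguments is translated, (a) follows.

In a finite interval the density matrix of $\omega_\rho$ is proportional to $(\rho/(1-\rho))^{\sum_xn_x}$. Cyclicity of the trace gives $(1-\rho)\,\omega_\rho(AA')=\rho\,\omega_\rho(A'A)$, which is (b). The values $\rho=0,1$ follow by continuity.

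The term of $H$ attached to a bond commutes with $m$ unless the bond meets the support of $m$. In that case the commutator is a combination of a bounded number of monomials, with the same charge as $m$ and at most one new site. Besides,
\begin{equation}\label{deph}
\mc D[n_x]A\;=\;\tfrac14\,(Z_xAZ_x-A)\,,\qquad Z_x=2n_x-1\,,
\end{equation}
so that dephasing multiplies $m$ by $-\frac\gamma2|S(m)|$. As $J$ and $U$ are summable, we get (c).

Each term of $H$ conserves the number of particles, hence $\omega_\rho([H,A])=0$ for local $A$. Since $i[H,\cdot\,]$ is a derivation which commutes with adjoints and translations, it is skew-symmetric for $(\cdot,\cdot)_\rho$. Monomials with different values of $|S(m)|\geq1$ are orthogonal, so dephasing is symmetric and bounded from above by $-\gamma/2$. This proves (d).
\end{proof}

A long jump creates a charge at one place and removes a charge at another, which leads us to tensor products. Let $\mc Q$ be the space of sums $Q=\sum q_{mm'}\,m\otimes m'$, with $m$ of charge $+1$ and $m'$ of charge $-1$, of bounded total degree and with $\|Q\|_1=\sum|q_{mm'}|<\infty$. Finite sums are again called local. We endow $\mc Q$ with the tensor product $(\cdot,\cdot)_{\rho,\rho'}$ of $(\cdot,\cdot)_\rho$ and $(\cdot,\cdot)_{\rho'}$, and we set
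\[
\LL=L\otimes1+1\otimes L\,,\qquad\ee=a_0^*\otimes a_0\,.
\]
The operator $\LL^\sharp$ is defined in the same way from $L^\sharp$. We have $\|\ee\|_{\rho,\rho'}=1$ and, by the previous lemma,
\begin{equation}\label{diss}
\|Q\|_{\rho,\rho'}\leq2\|Q\|_1\,,\qquad\re(Q,\LL Q)_{\rho,\rho'}\leq-\gamma\|Q\|^2_{\rho,\rho'}\,.
\end{equation}

\begin{proposition}\label{corrector}
{\rm(a)} For every probability measure $\mathfrak m$ on $[0,1]^2$ and every $\delta>0$ there is a local $B\in\mc Q$ such that
\[
\int\|\LL B+\ee\|_{\rho,\rho'}^2\,d\mathfrak m(\rho,\rho')\;\leq\;\delta^2\,.
\]
{\rm(b)} The closure of $L$ in $\mathfrak h_\rho^\pm$ generates a semigroup with $\|T_t\|\leq e^{-\gamma t/2}$.
\end{proposition}

\begin{proof}
Consider the Hilbert space obtained from $\mc Q$ and $(\cdot,\cdot)=\int(\cdot,\cdot)_{\rho,\rho'}\,d\mathfrak m$. If $Q$ has total degree at most $d$, Lemma \ref{basic} (c) gives
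\[
\|\LL^kQ\|_1\;\leq\;C_0^k\,d(d+1)\cdots(d+k-1)\,\|Q\|_1\,.
\]
Hence $Q(t)=\sum_kt^k\LL^kQ/k!$ converges for $|t|<1/C_0$, an interval which does not depend on $Q$. Applying \eqref{diss} to the partial sums we find $\re(Q(t),Q'(t))\leq-\gamma\|Q(t)\|^2$. Therefore $\|Q(t)\|\leq e^{-\gamma t}\|Q\|$ for $0<t<1/C_0$.

Let $\xi$ be orthogonal to $\LL\mc Q$. For such a $t$ and all $Q\in\mc Q$,
\[
|(\xi,Q)|\;=\;|(\xi,Q(t))|\;\leq\;e^{-\gamma t}\|\xi\|\,\|Q\|\,.
\]
Since $\mc Q$ is dense, $\xi=0$. So $\LL\mc Q$ is dense, and we can approximate $-\ee$ by $\LL B$ with $B\in\mc Q$. By Lemma \ref{basic} (c) and \eqref{diss} we may truncate $B$ to a finite sum, which proves (a).

By Lemma \ref{basic} (d), $L$ maps null vectors to null vectors and $L+\gamma/2$ is dissipative. The argument above shows that $L\mc P^\pm$ is dense in $\mathfrak h_\rho^\pm$, so (b) follows from the Lumer--Phillips theorem.
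\end{proof}

\begin{corollary}\label{kernel}
For every local $B\in\mc Q$,
\begin{equation}\label{kB}
\big|\kappa(\rho,\rho')-(\ee,B)_{\rho,\rho'}\big|\;\leq\;\gamma^{-1}\|\LL B+\ee\|_{\rho,\rho'}\,.
\end{equation}
The function $K$ is continuous and symmetric, and $0<K\leq2/\gamma$. If $W\equiv0$, then $K\equiv2/\gamma$. Otherwise $K(\rho,\rho)<2/\gamma=K(0,0)$ for $0<\rho<1$.
\end{corollary}

\begin{proof}
The map $P\mapsto P^*$ is antiunitary from $\mathfrak h^+_\rho$ to $\mathfrak h_\rho^-$ and commutes with $L$. Thus $\kappa=\int_0^\infty(\ee,(T_t\otimes T_t)\ee)\,dt$. On the other hand, $B=-\int_0^\infty(T_t\otimes T_t)\LL B\,dt$, and \eqref{kB} follows. The functions $(\ee,B)_{\rho,\rho'}$ and $\|\LL B+\ee\|_{\rho,\rho'}$ are continuous. The second one can be made arbitrarily small at any given point, by Proposition \ref{corrector} with a Dirac mass. Hence $\kappa$ is continuous. Symmetry and the upper bound are clear from \eqref{GK}.

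Fix $(\rho,\rho')$ and take local $B_n$ with $\LL B_n\to-\ee$. By \eqref{diss} the sequence $B_n$ is bounded, and
\[
\re\kappa\;=\;\lim_n\re(-\LL B_n,B_n)\;\geq\;\gamma\limsup_n\|B_n\|^2\,.
\]
This is positive because $1=\lim_n|(\ee,\LL B_n)|\leq\|\LL^\sharp\ee\|\liminf_n\|B_n\|$.

Finally, $[a_z^*a_0,a_0^*]$ equals $a_z^*$ for fermions and $(1-2n_0)a_z^*$ for spins. Since translates are identified in $\mathfrak h_\rho^+$, we obtain
\[
La_0^*\;=\;\big(iE_\rho-\tfrac\gamma2\big)a_0^*+i\sum_{z\neq0}W(z)(n_z-\rho)\,a_0^*\,,
\]
where $E_\rho$ is real and does not depend on $\rho$ if $W\equiv0$. The last sum is orthogonal to $a_0^*$, and its squared norm is $\rho(1-\rho)\sum_zW(z)^2$. If it vanishes, then $g_\rho(t)=e^{(iE_\rho-\gamma/2)t}$. If it does not, then $a_0^*$ is not an eigenvector of $L$, and $|g_\rho(t)|<e^{-\gamma t/2}$ on some interval. This gives the last two assertions.
\end{proof}

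\section{Proof of Theorem \ref{network}}\label{s4}

\subsection{The basic estimates}
For $S\subset V$, let $\eta^S$ be the configuration $\eta$ with the occupations in $S$ reversed. We say that an operator \emph{flips} $S$ if it maps each $|\eta\rangle$ to a multiple of $|\eta^S\rangle$. For instance, a monomial $m$ flips $S(m)$. Every operator can be written uniquely as $\phi=\sum_{T\subset V}\phi_T$, where $\phi_T$ flips $T$. This decomposition is orthogonal for the Hilbert--Schmidt norm $\|\cdot\|_2$. Our central quantity is
\[
D\;=\;\sum_{T\subset V}|T|\,\|\psi_T\|_2^2\,,\qquad\text{where }\psi=\sigma^{1/2}\,.
\]
Let $\psi'=\psi-\psi_\varnothing$. Then $\|\psi'\|_2^2\leq D$ and $\sigma-\psi_\varnothing^2=\psi\psi'+\psi'\psi_\varnothing$, so for every operator $A$
\begin{equation}\label{neardiag}
\big|\av A-\Tr(\psi_\varnothing^2A)\big|\;\leq\;2\sqrt D\,\|A\|\,.
\end{equation}
In particular, $|\av A|\leq2\sqrt D\,\|A\|$ if $A_\varnothing=0$.

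The next three propositions hold under the assumptions of Theorem \ref{network}, and their proofs are postponed to Section \ref{s8}. The constants depend only on $M,\gamma,\Gamma,\rho_*$ and, when indicated, on $k$.

\begin{proposition}\label{entropy}
We have $I\geq0$ and $D\leq C\Delta I$. In particular, $D\leq C\Gamma$.
\end{proposition}

\begin{proposition}\label{pair}
For each ordered pair $(x,y)$ of distinct sites, let $O_{xy}$ flip a set of at most $k$ sites which contains $x$ and $y$. Let $O=\sum_{x\neq y}O_{xy}$ and $\beta=(\sum_{x\neq y}\|O_{xy}\|^2)^{1/2}$. Then
\begin{align}
|\av O|&\;\leq\;C_k\,\beta\sqrt D\,,\label{pair1}\\
|\av O|&\;\leq\;\big(\|O\psi_\varnothing\|_2+\|O^*\psi_\varnothing\|_2\big)\sqrt D+C_k\,\beta D\,.\label{pair2}
\end{align}
\end{proposition}

\begin{proposition}\label{energy}
Let $X\subset V$ have at most $k$ elements, let $n_X=\prod_{z\in X}n_z$, and let $\varphi(x)=\av{n_xn_X}$ for $x\in V\setminus X$. Then $\mc E_{V\setminus X}(\varphi)\leq C_kD$.
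\end{proposition}

\subsection{Upper and lower bounds}
Let $j_{xy}=i(a_x^*a_y-a_y^*a_x)$. Since $i[a_x^*a_y+a_y^*a_x,n_y]=j_{xy}$, the current from $x$ to $y$ is $J_{xy}j_{xy}$. Stationarity of $\sum_xf(x)n_x$ reads
\begin{equation}\label{cont}
I\,\big(f(x_0)-f(x_1)\big)\;=\;\sum_{\{x,y\}}J_{xy}\big(f(x)-f(y)\big)\av{j_{xy}}\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{network}]
Let $f$ be the minimizer in the definition of $R$. By \eqref{cont}, \eqref{pair1} and Proposition \ref{entropy}, we have $I^2\leq CD/R\leq C\Delta I/R$. This is the upper bound.

For the lower bound we use Proposition \ref{energy} with $X=\varnothing$. By \eqref{defI},
\[
\Delta\;=\;\varphi(x_0)-\varphi(x_1)+\frac{2I}\Gamma\;\leq\;\sqrt{R\,\mc E_V(\varphi)}+\frac{2I}\Gamma\;\leq\;C\sqrt{R\Delta I}+\frac{2I}\Gamma\,.
\]
Hence $I\geq c\,\Delta\min\{1,1/R\}$. Taking for $f$ the indicator of $x_0$ we see that $1/R\leq M^2$, which completes the proof.
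\end{proof}

\begin{proof}[Proof of Corollary \ref{order}]
Since $\alpha>1$, we can choose $M$ independent of $N$. An affine test function gives $1/R\leq CN^{-1}\sum_{r\leq N}r^{2-2\alpha}\leq C/\theta(N)$, while Lemma \ref{sobolev} below gives $R\leq C\theta(N)$.
\end{proof}

\section{Proof of Theorem \ref{fick}}\label{s5}

In this section $1<\alpha<3/2$ and $\eps=N^{1-\alpha}$. By Corollary \ref{order} and Proposition \ref{entropy}, both $I_N$ and $D$ are $O(\eps^2)$. We fix a subsequence along which $\eps^{-2}I_N$ converges, to $\mathfrak j$ say, and along which the conclusion of the following proposition holds. Its proof is given in Section \ref{s7}.

\begin{proposition}[Local equilibrium]\label{loceq}
Every subsequence has a further subsequence along which $\pi^N$ converges in law to $\rho(u)du$, where $0\leq\rho\leq1$, the map $u\mapsto\rho(u)$ is continuous from $[0,1]$ to $L^2(\bb P)$, and $\rho(0)=\rho_0$, $\rho(1)=\rho_1$. Moreover, for local $A,A'$ and every cylinder function $F$,
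\[
\av{(\tau_xA)(\tau_yA')F(\pi^N)}-\bb E\big[\omega_{\rho(x/N)}(A)\,\omega_{\rho(y/N)}(A')\,F(\rho)\big]\;\longrightarrow\;0\,,
\]
uniformly over the $x,y\in V$ for which the supports of $\tau_xA$ and $\tau_yA'$ are disjoint subsets of $V$.
\end{proposition}

\subsection{Observables attached to long jumps}
By a \emph{test function} we mean a finite sum $\Psi(u,v,\pi)$ of products $G(u,v)F(\pi)$, where $G\in C_c^\infty(\mc O)$ is real and $F$ is a cylinder function. For a local $Q=\sum q_{mm'}\,m\otimes m'$ and $N$ large, let
\[
Q[\Psi]\;=\;\sum_{x\neq y}J_{xy}\sum_{m,m'}q_{mm'}\,(\tau_xm)(\tau_ym')\,\Psi\big(\tfrac xN,\tfrac yN,\pi^N\big)\,.
\]
In this sum $(x/N,y/N)$ stays in a compact subset of $\mc O$. Hence the two supports are far from each other and from the ends of the chain, $J_{xy}=O(N^{-\alpha})$, and $\sum J_{xy}^2=O(\eps^2)$.

We will use \eqref{pair1} in the following form. Fix integers $s,s'$. For the pairs $(x,y)$ above, let $O_{xy}$ be either zero, or an operator of norm at most one which flips a set of at most $k$ sites containing the two distinct sites $x+s$ and $y+s'$. Relabeling the pairs, we get
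\begin{equation}\label{std}
\Big|\Big\langle\sum_{x,y}J_{xy}O_{xy}\Big\rangle\Big|\;\leq\;C_k\,\eps^2\,,\qquad\text{uniformly in }s,s'\,.
\end{equation}
Inside integrals over $\mc O$ we abbreviate $\Psi(u,v,\rho)$ by $\Psi$, and $\kappa$ and $K$ are evaluated at $(\rho(u),\rho(v))$.

\begin{lemma}\label{variance}
There is a constant $C$ such that, for all local $Q$ and all test functions $\Psi$,
\[
\limsup_N\,\eps^{-2}\big|\av{Q[\Psi]}\big|\;\leq\;C\Big(\bb E\int_{\mc O}\Psi^2\,\|Q\|^2_{\rho(u),\rho(v)}\,d\nu\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $O=Q[\Psi]$. It is a finite sum of operators as in Proposition \ref{pair}, each with $\beta=O(\eps)$, and \eqref{pair2} extends to such sums, see the end of its proof. Since $\beta D=O(\eps^3)$, it is enough to estimate $\Tr(\psi_\varnothing^2O^*O)$ and $\Tr(\psi_\varnothing^2OO^*)$.

Expand the first trace. A product $\big((\tau_xm)(\tau_ym')\big)^*(\tau_{\tilde x}\tilde m)(\tau_{\tilde y}\tilde m')$ contributes only if the two operators create particles at the same sites and remove particles at the same sites. In view of the charges, this forces $\tilde x=x+p$ and $\tilde y=y+q$ with $p,q$ bounded. Operators of charge zero commute with all operators of disjoint support, so for fermions as well as for spins the product equals
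\[
\tau_x\big(m^*\,\tau_p\tilde m\big)\;\tau_y\big(m'^*\,\tau_q\tilde m'\big)\,.
\]
There are $O(N^2)$ such terms, each with a coefficient $O(N^{-2\alpha})$. Replacing $(\tilde x,\tilde y)$ by $(x,y)$ in $J$ and $\Psi$, or commuting $\Psi$ with a monomial, therefore costs $O(\eps^2/N)$ in total. By \eqref{neardiag}, replacing $\psi_\varnothing^2$ by $\sigma$ costs $O(\eps^3)$. We now apply Proposition \ref{loceq}, sum over $p,q$ and use Lemma \ref{basic} (b). The result is
\[
\lim_N\eps^{-2}\Tr(\psi_\varnothing^2O^*O)\;=\;\bb E\int_{\mc O}\Psi^2\,\big(1-\rho(u)\big)\rho(v)\,\|Q\|^2_{\rho(u),\rho(v)}\,d\nu\,.
\]
The second trace gives the same expression with the factor $\rho(u)(1-\rho(v))$.
\end{proof}

\subsection{Replacement of the coherences}

\begin{proposition}\label{replace}
For every test function $\Psi$,
\[
\lim_N\,\eps^{-2}\av{\ee[\Psi]}\;=\;-i\,\bb E\int_{\mc O}\Psi\,\kappa\,\nabla\rho\,d\nu\,.
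\]
\end{proposition}

\begin{proof}
We may assume that $\Psi=GF$. Let $\mathfrak m$ be the law of $(\rho(u),\rho(v))$ when $(u,v)$ is uniform in the unit square and independent of $\rho$. Fix $\delta>0$ and take $B$ as in Proposition \ref{corrector} (a). Fix also an integer $\ell$ larger than the diameters of the supports of the monomials in $B$, and call a bond \emph{short} if its length is at most $\ell$. Let $\LL_\ell$ be the operator $\LL$ with only the short bonds kept. Then $\LL_\ell B$ is local and
\[
\|\LL_\ell B-\LL B\|_1\leq C_B\,t_\ell\,,\qquad\text{where }t_\ell=\sum_{|r|>\ell}\big(J(r)+|U(r)|\big)\,.
\]
We expand the identity $\av{\mc L(B[\Psi])}=0$. The reservoirs do not contribute, because $B[\Psi]$ has charge zero and does not involve the end sites. By linearity it suffices to compute the other contributions for $B=m\otimes m'$. Write $P=\tau_xm$ and $P'=\tau_ym'$, so that
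\[
B[\Psi]=AF\,,\qquad A=\sum_{x,y}J_{xy}\,G\big(\tfrac xN,\tfrac yN\big)\,PP'\,.
\]
Dephasing acts only on $A$, and $[H,AF]=[H,A]F+A[H,F]$. Fix $s\in S(m)$ and $s'\in S(m')$.

\emph{Short bonds and dephasing.} Their action on $A$ gives exactly $(\LL_\ell B)[\Psi]$.

\emph{Long bonds, interaction terms.} They multiply $PP'$ by a diagonal operator of norm $O(t_\ell)$. By \eqref{std} their contribution is $O(t_\ell\,\eps^2)$.

\emph{Long bonds, hopping terms which meet only one support.} Consider the bond $\{x+p,x+p+r\}$, with $p$ in the support of $m$ and $|r|>\ell$, when its second site belongs to $V$ but not to the support of $P'$. The commutator with $PP'$ has norm $O(J(r))$. It flips a set of bounded cardinality which contains $x+p+r$ and $y+s'$. We apply \eqref{std} for fixed $p,r$, and then we sum over $p,r$. Bonds which meet only the support of $P'$ are treated likewise. The total is $O(t_\ell\,\eps^2)$.

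\emph{Hopping terms which join the two supports.} Let $z$ and $z'$ lie in the supports of $P$ and $P'$, respectively. There are $O(N^2)$ terms of this kind, with coefficients $J_{xy}J_{zz'}=J_{xy}^2(1+O(1/N))$. The commutator with $a_z^*a_{z'}$ has no diagonal part, so it contributes $O(\eps^3)$ by \eqref{neardiag}. The other one is
\[
i[a_{z'}^*a_z,PP']\;=\;i\,(a_zP)(a_{z'}^*P')-i\,(Pa_z)(P'a_{z'}^*)\,.
\]
We apply Proposition \ref{loceq}, sum over $z,z'$ and use Lemma \ref{basic} (b). Since $(1-\rho(u))\rho(v)-\rho(u)(1-\rho(v))=-\nabla\rho$, the contribution of these terms, divided by $\eps^2$, converges to
\begin{equation}\label{link}
-i\,\bb E\int_{\mc O}\Psi\,(\ee,B)_{\rho(u),\rho(v)}\,\nabla\rho\,d\nu\,.
\end{equation}

\emph{The term $A[H,F]$.} We have $[H,F]=\sum_eY_e$, where the operator $Y_e$ flips the bond $e=\{z,z'\}$ and $\|Y_e\|\leq CJ_{zz'}|z-z'|/N^2$. Thus $\sum_e\|Y_e\|=O(\eps)$. Fix $e$. By \eqref{std}, the pairs $(x,y)$ such that $x+s,y+s'\notin e$ contribute $O(\eps^2\|Y_e\|)$ to $\av{AY_e}$. There are $O(N)$ other pairs, and for all but $O(1)$ of them $PP'Y_e$ flips a non-empty set. By \eqref{neardiag} they contribute at most
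\[
C\big(N^{1-\alpha}\sqrt D+N^{-\alpha}\big)\|Y_e\|\;\leq\;C\eps^2\|Y_e\|\,.
\]
Hence $\av{A[H,F]}=O(\eps^3)$.

We now collect the terms and write $\LL_\ell B=-\ee+Q$. We have shown that $\eps^{-2}\av{\ee[\Psi]}$ is the sum of \eqref{link}, of $\eps^{-2}\av{Q[\Psi]}$ and of an error bounded by $C_{B,\Psi}\,t_\ell+o(1)$. By Lemma \ref{variance}, the upper limit of $\eps^{-2}|\av{Q[\Psi]}|$ is at most $C_\Psi(\delta+C_Bt_\ell)$. By \eqref{kB}, replacing $(\ee,B)$ by $\kappa$ in \eqref{link} costs at most $C_\Psi\delta$. It remains to let $\ell\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Characterization of the limit}
If $\Psi$ is antisymmetric in $(u,v)$, then
\[
\sum_{x<y}J_{xy}\,j_{xy}\,\Psi\big(\tfrac xN,\tfrac yN,\pi^N\big)\;=\;i\,\ee[\Psi]\,.
\]
Since $\kappa(\rho',\rho)=\overline{\kappa(\rho,\rho')}$, Proposition \ref{replace} gives
\begin{equation}\label{flux}
\lim_N\,\eps^{-2}\sum_{x<y}J_{xy}\,\big\langle j_{xy}\,\Psi\big(\tfrac xN,\tfrac yN,\pi^N\big)\big\rangle\;=\;\frac12\,\bb E\int_{\mc O}\Psi\,K\,\nabla\rho\,d\nu\,.
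\end{equation}
By Lemma \ref{variance} with $Q=\ee$, the right hand side is bounded by $C\|\Psi\|_{L^2(\bb P\otimes\nu)}$. Let $\Lambda\subset\mc O$ be compact and symmetric. By the Stone--Weierstrass theorem, $\mathbf 1_\Lambda K\nabla\rho$ is a limit in $L^2(\bb P\otimes\nu)$ of antisymmetric test functions supported in a fixed compact subset of $\mc O$. Therefore $\bb E\int_\Lambda(K\nabla\rho)^2d\nu$ is bounded uniformly in $\Lambda$. As $\min K>0$, we conclude that $\bb E[\mc E(\rho)]<\infty$. So $\rho\in\mc H$ almost surely. Its continuous version has the stated boundary values, because $u\mapsto\rho(u)$ is continuous in $L^2(\bb P)$.

Next we claim that, for $f\in C^\infty[0,1]$ and every cylinder function $F$,
\begin{equation}\label{flux2}
\lim_N\,\eps^{-2}\sum_{x<y}J_{xy}\,\nabla f\big(\tfrac xN,\tfrac yN\big)\,\av{j_{xy}F(\pi^N)}\;=\;\bb E\big[F(\rho)\,\mc E_\rho(\rho,f)\big]\,.
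\end{equation}
Take symmetric functions $\zeta_n\in C_c^\infty(\mc O)$ with $0\leq\zeta_n\uparrow1$, and apply \eqref{flux} to $\Psi=\zeta_n\nabla f\,F$. By \eqref{pair1}, the upper limit of the modulus of the remaining part of the left hand side is at most
\[
C_F\Big(\int_{\mc O}(1-\zeta_n)^2(\nabla f)^2\,d\nu\Big)^{1/2}.
\]
Here the Riemann sums converge because $|\nabla f|\leq C|u-v|$ and $2-2\alpha>-1$. Letting $n\to\infty$ and using $\bb E[\mc E(\rho)]<\infty$, we obtain the claim.

Now \eqref{cont} and \eqref{flux2} with $F=1$ give \eqref{weak1} for smooth $f$, and hence for all $f\in\mc H$ by density. To get \eqref{weak2}, let $F$ be a cylinder function. For large $N$ we have $\mc LF(\pi^N)=i[H,F(\pi^N)]$, and Taylor's formula gives
\[
N\,i[H,F(\pi^N)]\;=\;-\sum_{j=1}^k\sum_{x<y}J_{xy}\,\nabla f_j\big(\tfrac xN,\tfrac yN\big)\,j_{xy}\,\partial_jF(\pi^N)+\sum_{x<y}O_{xy}\,,
\]
where $O_{xy}$ flips $\{x,y\}$ and $\|O_{xy}\|\leq CJ_{xy}|x-y|/N^2$. By \eqref{pair1}, the expectation of the last sum is $O(\eps^2/N)$. Since $\av{\mc LF(\pi^N)}=0$, identity \eqref{weak2} follows from \eqref{flux2}. It extends to $f_j\in\mc H_0$ by density, and this ends the proof of Theorem \ref{fick}.

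\section{Proof of Theorem \ref{current}}\label{s6}

Let $(\mathfrak j,\rho)$ be a limit point as in Theorem \ref{fick}, and let $w=\rho-\bar\rho\in\mc H_0$. Since $\bar\rho$ minimizes $\mc E$ given its boundary values,
\begin{equation}\label{pyth}
\mc E(\bar\rho+f)\;=\;C_\alpha\Delta^2+\mc E(f)\,,\qquad\text{for all }f\in\mc H_0\,.
\end{equation}
The space $\mc H_0$ embeds compactly and densely in $L^2(0,1)$. So there is an orthonormal basis of $L^2(0,1)$ made of eigenfunctions of the form $\mc E$ on $\mc H_0$. Let $\Pi_n$ be the projection on the first $n$ of them. On $\mc H_0$ it does not increase $\mc E$, and it converges strongly to the identity.

We first show that $\rho_1\leq\rho\leq\rho_0$ almost surely. Let $\chi$ be smooth and convex, with $\chi''$ bounded and with $\chi'$ vanishing exactly on $[\rho_1,\rho_0]$. Let $\rho^{(n)}=\bar\rho+\Pi_nw$. Identity \eqref{weak2} for $F(\rho)=\int_0^1\chi(\rho^{(n)})\,du$ reads
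\[
\bb E\big[\mc E_\rho\big(\rho,\Pi_n\chi'(\rho^{(n)})\big)\big]\;=\;0\,.
\]
The function $\chi'(\rho^{(n)})$ belongs to $\mc H_0$, and $\mc E(\Pi_n\chi'(\rho^{(n)}))\leq C\mc E(\rho)$ by \eqref{pyth}. Moreover, $\Pi_n\chi'(\rho^{(n)})$ converges to $\chi'(\rho)$ in $L^2(0,1)$, and therefore weakly in $\mc H$. By dominated convergence, $\bb E[\mc E_\rho(\rho,\chi'(\rho))]=0$. The product $\nabla\rho\,\nabla\chi'(\rho)$ is non-negative and continuous, so it vanishes identically. It follows that $\chi'(\rho)$ is constant, equal to $\chi'(\rho_0)=0$, as we wanted.

In the same way, the choice $F(\rho)=\frac12\int_0^1(\Pi_nw)^2du$ yields $\bb E[\mc E_\rho(\rho,w)]=0$. Together with \eqref{weak1} for $f=\bar\rho$, this gives
\[
\mathfrak j\,\Delta\;=\;\bb E\big[\mc E_\rho(\rho,\bar\rho)\big]\;=\;\bb E\big[\mc E_\rho(\rho,\rho)\big]\,.
\]
By the Cauchy--Schwarz inequality, the last two expressions are at most $\bb E[\mc E_\rho(\bar\rho,\bar\rho)]$. Using \eqref{pyth} we arrive at
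\[
K_{\min}\big(C_\alpha\Delta^2+\bb E[\mc E(w)]\big)\;\leq\;\mathfrak j\,\Delta\;\leq\;K_{\max}\,C_\alpha\Delta^2\,.
\]
Since the limit point was arbitrary, the bounds of the theorem follow. The statement on linear response is a consequence of the continuity of $K$. If $W\equiv0$, then $K_{\min}=K_{\max}=2/\gamma$. In this case every limit point satisfies $\mathfrak j=2C_\alpha\Delta/\gamma$ and $w=0$, so the whole sequences converge.

\section{Compactness and local equilibrium}\label{s7}

Here we prove Proposition \ref{loceq}. For distinct sites let
\[
\varphi_k^N(y_1,\dots,y_k)\;=\;\av{n_{y_1}\cdots n_{y_k}}\,.
\]
Fix a set $X$ of $k-1$ sites and relabel $V\setminus X$ by consecutive integers. This does not increase distances, and it divides them by at most $k$. Hence Lemma \ref{sobolev}, Proposition \ref{energy} and the bound $D\leq CN^{2-2\alpha}$ give
\[
\big|\av{n_xn_X}-\av{n_yn_X}\big|\;\leq\;C_k\big(|x-y|/N\big)^{\alpha-1}\,,\qquad\text{for all }x,y\notin X\,.
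\]
Given two $k$-tuples $\mathbf y,\mathbf y'$ of distinct sites, and $N$ large, choose a third one which shares no site with them and is at distance $O(k)$ from $\mathbf y$. Moving one point at a time through this third tuple, we obtain
\[
\big|\varphi_k^N(\mathbf y)-\varphi_k^N(\mathbf y')\big|\;\leq\;C_k\Big(\frac{1+|\mathbf y-\mathbf y'|}N\Big)^{\alpha-1}.
\]
By the Arzel\`a--Ascoli theorem and a diagonal argument, there are a subsequence and continuous functions $\varphi_k$ on $[0,1]^k$ such that $\varphi_k^N(\mathbf y)-\varphi_k(\mathbf y/N)\to0$ uniformly, for every $k$.

Since $\eta(x)\in\{0,1\}$, we may also assume that $\pi^N$ converges in law to $\rho(u)du$, with $0\leq\rho\leq1$. In the moments of $\pi^N$ the coinciding sites contribute $O(1/N)$. Therefore
\[
\bb E\Big[\prod_{j=1}^k\int_0^1\rho f_j\,du\Big]\;=\;\int_{[0,1]^k}\varphi_k(u_1,\dots,u_k)\prod_{j=1}^kf_j(u_j)\,du_j
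\]
for continuous $f_j$, and then for bounded $f_j$. Let $\rho^\delta(u)$ be the average of $\rho$ over $[u-\delta,u+\delta]\cap[0,1]$. As $\varphi_2$ is continuous, $\rho^\delta(u)$ converges in $L^2(\bb P)$ when $\delta\to0$, uniformly in $u$. By Lebesgue's differentiation theorem the limit is a version of $\rho$. This version is continuous in $L^2(\bb P)$ and satisfies
\begin{equation}\label{moments}
\bb E[\rho(u_1)\cdots\rho(u_k)]\;=\;\varphi_k(u_1,\dots,u_k)\,,
\end{equation}
for all $u_1,\dots,u_k\in[0,1]$, distinct or not.

For the last assertion of the proposition we may assume that $A$ and $A'$ are monomials and, by uniform approximation, that $\Phi$ is a polynomial. If $S(A)$ or $S(A')$ is not empty, the second term vanishes and the first one is $O(\sqrt D)$, by \eqref{neardiag}. Otherwise we expand $F(\pi^N)$ in occupation numbers and use \eqref{moments}.

It remains to find the boundary values. For $X=\varnothing$ or $X=\{2\}$, stationarity of $n_1n_X$ gives
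\[
\Gamma\av{(n_1-\rho_0)n_X}\;=\;\av{i[H,n_1n_X]}\,.
\]
The commutator has bounded norm and no diagonal part, so its expectation is $O(\sqrt D)$. By \eqref{moments}, $\bb E[\rho(0)]=\rho_0$ and $\bb E[\rho(0)^2]=\rho_0^2$, that is, $\rho(0)=\rho_0$ almost surely. The right end is analogous.

\section{Estimates on the stationary state}\label{s8}

In this section we prove the estimates which were used above. Apart from \eqref{deph}, they do not rely on any result of Sections \ref{s3} to \ref{s7}.

\subsection{Entropy production}

\begin{lemma}\label{faithful}
The stationary density matrix is unique and invertible.
\end{lemma}

\begin{proof}
Existence follows by time averaging. Let $\mc L^*\sigma=0$ and $\sigma\xi=0$. Then $\langle\xi|\mc L^*\sigma|\xi\rangle$ is a combination, with positive coefficients, of the numbers $\langle c^*\xi|\sigma|c^*\xi\rangle$, where $c$ runs over $n_x$, $a_{x_b}$ and $a_{x_b}^*$. So $\ker\sigma$ is invariant under these operators. The identity $(\mc L^*\sigma)\xi=0$ now reduces to $\sigma H\xi=0$, and $\ker\sigma$ is invariant under $H$ as well. Hence $\ker\sigma$ is spanned by basis vectors, and the corresponding set of configurations is closed under flips at $x_0,x_1$ and under exchanges along bonds with $J_{xy}\neq0$. By connectedness, this set is empty. If there were two stationary states, the line through them would contain a non-invertible one.
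\end{proof}

\begin{proof}[Proof of Proposition \ref{entropy}]
We expand the identity $\Tr[(\mc L^*\sigma)\log\sigma]=0$, to which the Hamiltonian does not contribute. By \eqref{deph}, dephasing at $x$ contributes $-\frac\gamma4\mc S(\sigma|Z_x\sigma Z_x)$, where $\mc S(\sigma|\sigma')=\Tr[\sigma(\log\sigma-\log\sigma')]$. Diagonalizing both matrices and using $p\log(p/q)\geq2(p-\sqrt{pq})$, we see that $\mc S(\sigma|\sigma')\geq\|\sqrt\sigma-\sqrt{\sigma'}\|_2^2$. Thus
\[
\mc S(\sigma|Z_x\sigma Z_x)\;\geq\;\|\psi-Z_x\psi Z_x\|_2^2\;=\;4\sum_{T\ni x}\|\psi_T\|_2^2\,,
\]
and the total contribution of dephasing is at most $-\gamma D$.

Spohn's inequality \cite{Sp} states that $\Tr[(\mc G^*\sigma)(\log\sigma-\log\sigma')]\leq0$ whenever $\mc G$ is a Lindblad generator and $\sigma,\sigma'$ are invertible density matrices with $\mc G^*\sigma'=0$. We apply it to $\mc G=\mc L_b$ and to $\sigma'$ proportional to $\exp(\mu_bn_{x_b})$, where $\mu_b=\log(\rho_b/(1-\rho_b))$. It follows that the reservoir $b$ contributes at most $\mu_b\av{\mc L_bn_{x_b}}$. By \eqref{defI},
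\[
\gamma D\;\leq\;(\mu_0-\mu_1)\,I\,.
\]
Since $0<\mu_0-\mu_1\leq C\Delta$ and $I\leq\Gamma$, the proof is finished.
\end{proof}

\subsection{Coherent observables}

\begin{proof}[Proof of Proposition \ref{pair}]
Let $\phi$ be any operator, and write
\[
w(T)=\|\phi_T\|_2\,,\qquad d_x=\sum_{T\ni x}w(T)^2\,,\qquad d=\sum_xd_x\,.
\]
We claim that
\begin{equation}\label{quad}
|\Tr(\phi^*O\phi)|\;\leq\;4\beta\sqrt{d\,\big(d+k\|\phi\|_2^2\big)}\,.
\end{equation}
Suppose that $O_{xy}$ flips $S$. Then $O_{xy}\phi_T$ flips the symmetric difference $T'$ of $T$ and $S$, so that
\[
|\Tr(\phi^*O_{xy}\phi)|\;\leq\;\|O_{xy}\|\sum_Tw(T)\,w(T')\,.
\]
The map $T\mapsto T'$ is an involution, and $|T|\leq|T'|+k$. Since $x,y\in S$, either one of the sets $T,T'$ contains both $x$ and $y$, or one contains $x$ and the other contains $y$. By the Cauchy--Schwarz inequality,
\[
\sum_Tw(T)\,w(T')\;\leq\;2\Big(\sum_{T\ni x,y}\frac{w(T)^2}{|T|}\Big)^{1/2}\big(d+k\|\phi\|_2^2\big)^{1/2}+2\sqrt{d_xd_y}\,.
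\]
We sum over $(x,y)$ and use the Cauchy--Schwarz inequality once more. Since
\[
\sum_{x\neq y}\sum_{T\ni x,y}\frac{w(T)^2}{|T|}\leq d\qquad\text{and}\qquad\sum_{x,y}d_xd_y=d^2\,,
\]
this proves \eqref{quad}.

Taking $\phi=\psi$ and recalling that $D$ is bounded, we get \eqref{pair1}. Next, $\Tr(\psi_\varnothing O\psi_\varnothing)=0$, so
\[
\av O\;=\;\Tr(\psi'O\psi_\varnothing)+\Tr(\psi_\varnothing O\psi')+\Tr(\psi'O\psi')\,.
\]
We bound the first two terms by the Cauchy--Schwarz inequality and the third one by \eqref{quad}, using $\|\psi'\|_2^2\leq D$. This gives \eqref{pair2}. Only the third term uses the structure of $O$, and it is linear in $O$. Hence \eqref{pair2} also holds for a finite sum of operators of this kind, with $\beta$ replaced by the sum of the corresponding constants.
\end{proof}

\subsection{Correlation functions}

\begin{proof}[Proof of Proposition \ref{energy}]
For distinct $x,y\notin X$ let $b_{xy}=J_{xy}(\varphi(x)-\varphi(y))$, and let $b_{xy}=0$ otherwise. Then $\|b\|^2:=\sum_{x,y}b_{xy}^2=2\mc E_{V\setminus X}(\varphi)$. We expand the identity $\av{\mc LA}=0$ for
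\[
A\;=\;i\sum_{x\neq y}b_{xy}\,a_x^*a_y\,n_X\,.
\]
Dephasing multiplies $a_x^*a_yn_X$ by $-\gamma$, and the interaction multiplies it by a diagonal operator of norm at most $M$. A reservoir multiplies it by $-\Gamma/2$ if its site is $x$ or $y$. If its site belongs to $X$, it replaces the corresponding occupation number by a bounded diagonal factor, and otherwise it gives zero. By \eqref{pair1}, all these terms contribute $O(\|b\|\sqrt D)$.

It remains to consider the hopping along the bonds which meet $\{x,y\}\cup X$. There are three cases.

If the bond is $\{x,y\}$, we use $[a_y^*a_x,a_x^*a_y]=n_y-n_x$. The total contribution is
\[
\sum_{x\neq y}b_{xy}J_{xy}\av{(n_x-n_y)n_X}\;=\;\|b\|^2\,.
\]

If the bond is $\{y,z\}$ with $z\neq x$, the commutator flips $\{x,z\}$. For fixed $(x,z)$, the sum over $y$ of these terms has norm at most $C\sum_y|b_{xy}||J_{yz}|$. By the Cauchy--Schwarz inequality,
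\[
\sum_{x,z}\Big(\sum_y|b_{xy}||J_{yz}|\Big)^2\;\leq\;M^2\|b\|^2\,.
\]
So by \eqref{pair1} the contribution is $O(\|b\|\sqrt D)$. The bonds $\{x,z\}$ with $z\neq y$ are analogous.

If the bond $\{z,z'\}$ meets $X$ but not $\{x,y\}$, the commutator flips $\{x,y,z,z'\}$. For a fixed bond, \eqref{pair1} bounds the contribution by $C|J_{zz'}|\,\|b\|\sqrt D$. The sum of $|J_{zz'}|$ over the bonds which meet $X$ is at most $kM$.

Altogether $\|b\|^2\leq C_k\|b\|\sqrt D$, which is the desired estimate.
\end{proof}

\subsection{A discrete Sobolev inequality}

\begin{lemma}\label{sobolev}
Let $\alpha>1$. There is $C$ such that, for all $n$, all $f:\{1,\dots,n\}\to\bb R$ and all $x\neq y$,
\[
\big(f(x)-f(y)\big)^2\;\leq\;C\,\theta(|x-y|)\sum_{z<z'}\frac{(f(z)-f(z'))^2}{|z-z'|^{2\alpha}}\,.
\]
\end{lemma}

\begin{proof}
Denote the last sum by $\Sigma$. Extend $f$ by even reflection to a function $g$ on the cycle $\bb Z/2n\bb Z$. The folding map is two-to-one and does not increase distances. Therefore
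\[
C\,\Sigma\;\geq\;\sum_z\sum_{r=1}^n\frac{(g(z+r)-g(z))^2}{r^{2\alpha}}\;=\;2\sum_q\lambda(q)\,|\hat g(q)|^2\,.
\]
Here $\hat g$ is the unitary Fourier transform, $q$ runs over $(\pi/n)\bb Z\cap(-\pi,\pi]$, and for $q\neq0$
\[
\lambda(q)\;=\;\sum_{r=1}^n\frac{1-\cos(qr)}{r^{2\alpha}}\;\geq\;c\,q^2\sum_{r\leq\pi/|q|}r^{2-2\alpha}\;\geq\;\frac{c\,|q|}{\theta(\pi/|q|)}\,.
\]
With $r=|x-y|$, the Cauchy--Schwarz inequality gives
\[
\big(f(x)-f(y)\big)^2\;\leq\;\frac{C\,\Sigma}n\sum_{q\neq0}\min\{1,q^2r^2\}\,\frac{\theta(\pi/|q|)}{|q|}\,.
\]
The function $\theta(s)/s$ is non-increasing, so each of the $O(n/r)$ terms with $|q|\leq\pi/r$ is at most $Cr\theta(r)$. For $|q|>\pi/r$ we use that, for some $p>0$, $\theta(s)\leq C(s/r)^p\,\theta(r)$ whenever $1\leq s\leq r$. In both ranges the sum is at most $Cn\theta(r)$, and the lemma follows.
\end{proof}

\end{document}
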